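\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MZ}{\mathcal{MZ}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\mz}{\mathfrak{mz}^\vee}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}^0}
\DeclareMathOperator{\dv}{div}

\title{\sc Canonical zeta generators without moulds\\ or mixed elliptic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
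\maketitle

\begin{abstract}
Zeta generators in genus one are derivations $\sigma_3,\sigma_5,\ldots$ of the
fundamental Lie algebra of a once-punctured torus. Dorigoni et al.\ fixed them
canonically and proved a seven-part structure theorem for them, using mould
theory and the theory of universal mixed elliptic motives. We prove the whole
theorem without either theory. Five parts follow by short computations in
Enriquez' coordinates on the torus. For the other two, we compare the elliptic
associator with its complex conjugate and evaluate a divergence on $3\times3$
matrices. Short proofs of the underlying genus-zero statements are included.
\end{abstract}

\section{Introduction}

The algebraic structure of motivic multizeta values is controlled by a free Lie
algebra with one generator for each odd zeta value. These {\em zeta generators}
act on the fundamental Lie algebras of the thrice-punctured sphere and of the
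once-punctured torus. Dorigoni, Doroudiani, Drewitt, Hidding, Kleinschmidt,
Schlotterer, Schneps and Verbeek \cite{source} made a canonical choice of them
and described their action in genus one. In this work we give a simpler proof of
their structure theorem, stated as Theorem~\ref{main} below.

\subsection{The canonical zeta generators in genus zero}

Let $\MZ$ be the graded algebra spanned by the shuffle-regularized motivic
multizeta values $\zm(m)$, where $m$ runs over the words in $x,y$ and
$\zm_w=\zm(x^{w-1}y)$. Put $\Phi^{\mathfrak m}=\sum_m\zm(m)\,m$. Applying
functionals to the coefficients of $\Phi^{\mathfrak m}$ embeds the graded dual
$\MZ^\vee$ in $\Q\langle x,y\rangle$. The functionals vanishing on $1$, on
$\zm_2$ and on all non-trivial products form a space $\mz$ of Lie polynomials. It
is a Lie algebra acting on $\MZ^\vee$, with
\begin{equation}\label{diamond}
h\diamond F=hF+D_h(F)\,,\qquad \{g,h\}=g\diamond h-h\diamond g\,.
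\end{equation}
Here $D_h$ is the derivation $x\mapsto0$, $y\mapsto[y,h]$, and
$[D_g,D_h]=D_{\{g,h\}}$.

The Z-map sends a polynomial $p$ to $Z(p)=\zm(p)$. Let $I_w$ be the Z-image of
the weight $w$ part of $\{\mz,\mz\}$. Let $R_w$ be spanned by the weight $w$
products of two or more factors chosen among $\zm_2$, the odd $\zm_v$ and the
elements of the $I_v$, omitting the powers of $\zm_2$. The $f$-alphabet $\F$ is
recalled in section~\ref{sec:back}.

\begin{thm}[{\cite[Theorems 1.1.1 and 1.2.1]{source}}]\label{zero}
For $w\ge2$ we have $\MZ_w=\Q\zm_w\oplus I_w\oplus R_w$. The resulting
coefficient $g_w=\Phi^{\mathfrak m}|_{\zm_w}$ is the only element of $\MZ_w^\vee$
with
\[
\langle g_w,\zm_w\rangle=1\,,\qquad\langle g_w,R_w\rangle=0\,,\qquad
Z(g_w)\in\Q\zm_w\oplus R_w\,.
\]
The $g_w$ with $w$ odd generate $\mz$ freely. Together with $1$, the products
$g_{w_1}\diamond\cdots\diamond g_{w_r}\diamond g_k$ with $w_i\ge3$ odd and
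$k\ge2$ form a basis of $\MZ^\vee$. Exactly one normalized isomorphism
$\rho:\MZ\to\F$ satisfies $\rho(I_w)|_{f_w}=0$ for all $w$, and this condition is
equivalent to $\rho(\Phi^{\mathfrak m})|_{f_w}=g_w$ for all $w$.
\end{thm}

\subsection{The canonical zeta generators in genus one}

Let $L\subset\A=\Q\langle\langle a,b\rangle\rangle$ be the completed free Lie
algebra, and $\Der$ the Lie algebra of its continuous derivations annihilating
$[a,b]$. The degree, $a$-degree and $b$-degree of a derivation are the amounts by
which it raises the corresponding degrees. The switch $\theta:a\leftrightarrow b$
acts on $\Der$ by conjugation.

For even $k\ge0$, Tsunogai's derivation $\ep_k\in\Der$ has $a$-degree $k-1$,
$b$-degree $1$ and $\ep_k(a)=\ad_a^k(b)$. The derivations $\ep_0$ and
$\ep_0^\vee=\theta(\ep_0)$ generate $\slt$, and highest-weight vectors are those
killed by $\ad_{\ep_0}$. Let $\fu$ be the closed Lie algebra generated by the
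$\ad_{\ep_0}^j(\ep_k)$ with $k\ge2$ and $j\ge0$. Set
\begin{equation}\label{ts}
t_{01}=-\frac{\ad_b}{e^{\ad_b}-1}(a)\,,\qquad t_{02}=-e^b\,t_{01}\,e^{-b}\,,
\qquad t_{12}=[a,b]\,,
\end{equation}
so that $t_{01}+t_{02}+t_{12}=0$. For a series $F(x,y)$ we abbreviate
\[
F_{0j}=F(t_{12},-t_{0j})\,,\qquad j=1,2\,.
\]
The {\em partner} of $p=p_aa+p_bb$ is
$\sum_{i\ge0}\frac{(-1)^{i-1}}{i!}a^ib\,\partial_a^i(p_a)$, where $\partial_a$ is
the derivation $a\mapsto1$, $b\mapsto0$. For $h\in\mz$, the derivation $\tau_h$
of $\A$ is specified in \cite[section 5.3]{source} by
\begin{equation}\label{deftau}
\tau_h(t_{01})=[t_{01},h_{01}]\,,\qquad
\tau_h(b)\text{ is the partner of }\tau_h(a)\,.
\end{equation}
The zeta generators in genus one are $\tau_w=\tau_{g_w}$ and
$\sigma_w=\theta(\tau_w)$. Their {\em key degree} is $2w$.

\begin{thm}[{\cite[Theorem 5.4.1, containing Theorem 1.3.1]{source}}]\label{main}
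Let $w\ge3$ be odd.
\begin{itemize}
\item[(i)] $\tau_w$ and $\sigma_w$ belong to $\Der$.
\item[(ii)] They start in degree $w+1$ and vanish in odd degrees. The series
$\tau_w(a)$ is homogeneous of $a$-degree $w+1$, and $\sigma_w(a)$ is homogeneous
of $b$-degree $w$.
\item[(iii)] Their parts of degree $<2w$ determine them.
\item[(iv)] No highest-weight vector occurs in $\sigma_w$ in degree $>2w$.
\item[(v)] The degree $n$ parts of $\tau_w$ and $\sigma_w$ lie in $\fu$ if and
only if $n\ne2w$.
\item[(vi)] Let $z_w$ be the $\slt$-invariant component of the degree $2w$ part
of $\sigma_w$. Then $\sigma_w-z_w\in\fu$ and $z_w\notin\fu$, while
$[z_w,\ep_k]\in\fu$ for all even $k\ge0$.
\item[(vii)] $[N,\sigma_w]=0$, where
$N=-\ep_0+\sum_{k\ge4}(k-1)\frac{{\rm B}_k}{k!}\ep_k$ and the ${\rm B}_k$ are the
Bernoulli numbers.
\end{itemize}
\end{thm}

\subsection{Method and earlier work}

In \cite{source}, parts (i)--(iii) rest on \'Ecalle's theorem on the mould $pal$
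and on Schneps' comparison of its adjoint action with $\tau_h$ \cite{Sch}. Parts
(v)--(vii) are deduced from theorems of Hain and Matsumoto \cite{HM}, which state
that $\sigma_w$ normalizes $\fu\rtimes\slt$, lies outside $\fu$ and commutes
with $N$. We use none of these results, and no lemma of \cite{source}.

Our inputs are the three theorems of section~\ref{sec:back}, none of which
concerns $\tau_h$. Two of them already enter the definition of the zeta
generators in \cite{source}. The third lists the basic analytic properties of the
Knizhnik--Zamolodchikov--Bernard (KZB) associator. It is needed only for (v) and
(vi), and the approach of \cite{HM} relies on the KZB connection as well.

\begin{rmk}
Several tools below are borrowed.
\begin{itemize}
\item The orthogonality used in section~\ref{sec:Z} appears in \cite{source} and,
for odd weights, in Keilthy's thesis \cite{Ke}.
\item The gluing formula of Lemma~\ref{glue} is due to Enriquez \cite{En1}. We use
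it in the form given by Alekseev, Kawazumi, Kuno and Naef \cite{AKKN1,AKKN2}.
\item Drinfeld produced generators by comparing an associator with its image
under $(x,y)\mapsto(-x,-y)$ \cite[\S6]{Dr}; see also Brown \cite{Br3}.
Lemma~\ref{gen} is an algebraic form of the Zariski density of the KZB monodromy,
for which see \cite{En1}.
\item The divergence is that of \cite{AT,ES}. Its values on the $\ep_k$ and on
glued derivations are studied in \cite{AKKN1} and \cite[\S6.2]{AKKN2}. Hain
\cite{Ha} detects arithmetic derivations with the closely related Turaev
cobracket.
\end{itemize}
What we need of these tools is proved here. Our contribution is the resulting
proof of Theorem~\ref{main}, in particular the direct argument for
Proposition~\ref{norm}, which we have not found in the literature.
\end{rmk}

\section{Background on multizeta values and associators}\label{sec:back}

Let $\overline\F$ be the shuffle algebra on $f_3,f_5,\ldots$, and let
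$\F=\Q[f_2]\otimes\overline\F$ carry the deconcatenation coaction
$\F\to\F\otimes\overline\F$. Both are polynomial algebras. Put
$f_{2n}=(\zeta_{2n}/\zeta_2^n)f_2^n$ for $n\ge1$, and $f_0=1$. The algebra $\MZ$
has a period homomorphism $\zm(m)\mapsto\zeta(m)\in\R$ and a coaction
$\Delta:\MZ\to\MZ\otimes\overline\MZ$, where $\overline\MZ=\MZ/(\zm_2)$. A graded
algebra isomorphism $\MZ\to\F$ is {\em normalized} if it respects the coactions
and sends each $\zm_w$ to $f_w$.

\begin{thm}[Deligne--Goncharov \cite{DG}, Brown \cite{Br1,Br2}]\label{brown}
The coaction is dual to \eqref{diamond}, in the sense that
$\langle h\diamond F,\xi\rangle=\langle F\otimes h,\Delta\xi\rangle$, and a
normalized isomorphism exists. In particular, $\mz$ is free on one generator in
each odd weight $\ge3$.
\end{thm}

\begin{thm}[{\cite[chapter 25]{An}, \cite[\S5 and Proposition 5.7]{Dr}}]\label{grt}
For $h\in\mz$, the polynomial $\psi(x,y)=h(x,-y)$ lies in the
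Grothendieck--Teichm\"uller Lie algebra. Hence $\psi(x,y)=-\psi(y,x)$, and
$[y,\psi(x,y)]+[z,\psi(x,z)]=0$ whenever $x+y+z=0$.
\end{thm}

Let $\Phi=\sum_m\zeta(m)\,m=\Phi_{\rm KZ}(x,-y)$. This is a real group-like series
without linear terms. For an invertible series $F(x,y)$, put
\begin{equation}\label{AB}
A_F=F_{01}^{-1}\,e^{2\pi i t_{01}}F_{01}\,,\qquad
B_F=e^{\pi i t_{12}}F_{02}^{-1}\,e^b\,F_{01}\,.
\end{equation}
Without a subscript, $\tau$ denotes a point of the upper half-plane. The
Eisenstein series satisfy
${\rm G}_k(\tau)=-(2\pi i)^k\,{\rm B}_k/k!+O(e^{2\pi i\tau})$, and ${\rm G}_0=-1$.

\begin{thm}[Calaque--Enriquez--Etingof \cite{CEE}, Enriquez \cite{En1}]\label{kzb}
There are group-like series
$A(\tau),B(\tau)\in\C\langle\langle a,b\rangle\rangle$, holomorphic in $\tau$,
with the following properties.
\begin{itemize}
\item[(a)] Both solve
$\partial_\tau X=-2\pi i\sum_{k\ge0\text{ even}}(k-1)(2\pi i)^{-k}\,
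{\rm G}_k(\tau)\,\theta(\ep_k)(X)$.
\item[(b)] As $\tau\to i\infty$, the differences $A(\tau)-A_\Phi$ and
$B(\tau)-e^{\pi it_{12}}\Phi_{02}^{-1}e^be^{2\pi i\tau t_{01}}\Phi_{01}$ decay
exponentially in each degree.
\item[(c)] $A(i)=M\big(B(i)^{-1}\big)$ and $B(i)=M\big(B(i)A(i)B(i)^{-1}\big)$,
where $M$ is a linear substitution of $a,b$ in ${\rm SL}_2(\C)$ followed by
conjugation by $e^{\lambda t_{12}}$, for some $\lambda\in\C$.
\end{itemize}
\end{thm}

These formulas are collected in \cite[\S1.2]{En2}, whose $x,y,\tilde y,t$ are our
$b/2\pi i$, $2\pi ia$, $t_{01}$, $t_{12}$. In (b) we have used
$\Phi_{\rm KZ}(x,y)=\Phi_{\rm KZ}(y,x)^{-1}$, and (c) is the transformation law
under $\tau\mapsto-1/\tau$ at $\tau=i$.

\section{The Z-map and the $f$-alphabet}\label{sec:Z}

This section establishes the genus-zero statements. Afterwards we only use that,
for odd $w$, the polynomial $g_w$ lies in $\mz$ and contains $x^{w-1}y$ with
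coefficient $1$.

\begin{proof}[Proof of Theorem~\ref{zero}]
Let $K_w\subset\MZ_w$ be spanned by $\zm_w$ and the products. By
Theorem~\ref{brown}, its annihilator is $C_w=\{\mz,\mz\}_w$. The pairing
$\langle p,Z(q)\rangle$ on $\MZ_w^\vee$ is the Euclidean scalar product of
coefficient vectors. So $Z:\MZ_w^\vee\to\MZ_w$ is bijective and maps $C_w^\perp$
onto $K_w$, which gives $\MZ_w=I_w\oplus K_w$. Thus $\zm_2$, the odd $\zm_w$ and
bases of the $I_w$ lift a basis of the indecomposables of the polynomial algebra
$\MZ$. They generate it freely, whence $K_w=\Q\zm_w\oplus R_w$.

As a functional, $g_w$ is the coordinate along $\zm_w$. A functional kills $I_w$
exactly when it lies in $C_w^\perp$, that is, when its Z-image lies in $K_w$.
This proves the characterization of $g_w$. For odd $w$ we have
$g_w\in\mz\setminus C_w$, so these $g_w$ are free generators.

For a normalized isomorphism $\rho$, let $g_w^\rho=\rho(\Phi^{\mathfrak m})|_{f_w}$
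be the functional $\xi\mapsto\rho(\xi)|_{f_w}$. Compatibility with the coactions
gives
\[
\rho(\xi)=\sum\big\langle g^\rho_{w_1}\diamond\cdots\diamond g^\rho_{w_r}
\diamond g^\rho_{2n}\,,\,\xi\big\rangle\,f_{2n}f_{w_r}\cdots f_{w_1}
\qquad(w_i\text{ odd},\ r,n\ge0,\ g^\rho_0=1)\,.
\]
So these products form a basis of $\MZ^\vee$, and the $g_w^\rho$ determine
$\rho$. Suppose that every $g_w^\rho$ kills $I_w$. Then $\zm_2$ is the only one
of our algebra generators whose image contains a pure power of $f_2$. By
multiplicativity $g_w^\rho$ kills $R_w$, so $g_w^\rho=g_w$. The converse is clear.

It remains to construct such a $\rho$. Let $\pi:\MZ\to\Q[f_2]$ be the algebra map
sending $\zm_2$ to $f_2$ and the other generators to $0$. Let
$\bar\rho:\overline\MZ\to\overline\F$ be the Hopf isomorphism dual to the choice
of free generators $g_3,g_5,\ldots$. Then $\rho=(\pi\otimes\bar\rho)\Delta$
respects products and coactions, and $g_w^\rho=g_w$. It is bijective because it
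is a graded map of free $\Q[f_2]$-modules reducing to $\bar\rho$ modulo $f_2$. It
is normalized because the odd $\zm_w$ are primitive.
\end{proof}

\section{Canonical zeta generators in genus one}

\subsection{The Tsunogai derivations}

\begin{lemma}\label{rigid}
If $\delta\in\Der$ has no part of degree zero and annihilates one of $a$, $b$,
$t_{01}$, then $\delta=0$.
\end{lemma}

\begin{proof}
Since $t_{01}=-a+\cdots$, the lowest-degree part of $\delta$ kills one of the two
letters. It also kills $[a,b]$, so its value on the other letter commutes with
the first. This value has degree $\ge2$, whereas the centralizer of a letter in
$L$ is spanned by that letter.
\end{proof}

The element $H=[\ep_0,\ep_0^\vee]$ acts on a bihomogeneous derivation by its
$b$-degree minus its $a$-degree. For $k\ge2$, the bracket $[\ep_0^\vee,\ep_k]$
kills $a$ and therefore vanishes. Hence the $\ad_{\ep_0}^j(\ep_k)$ span an
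irreducible $\slt$-module $V_k$ of dimension $k-1$. Being homogeneous, $V_k$ is
stable under ${\rm GL}_2$, and $\theta(\ep_k)$ is a highest-weight vector of
$V_k$. Consequently $\fu$ and
\[
\fg=\fu\rtimes\slt
\]
are bigraded and stable under ${\rm GL}_2$, in particular under $\theta$. Note
also that $\ep_2=-\ad_{t_{12}}$ is central in $\Der$.

\subsection{Genus one derivations from genus zero polynomials}

The elements $t_{01}$ and $b$ generate $L$ freely as a complete Lie algebra, so a
derivation may be prescribed on them at will.

\begin{lemma}\label{glue}
For $P,Q\in L$, define a derivation $\delta=\delta_{P,Q}$ of $L$ by
\[
\delta(t_{01})=[t_{01},P]\,,\qquad
\delta(b)=\frac{\ad_b}{e^{\ad_b}-1}\big(e^{\ad_b}P-Q\big)\,.
\]
Then $\delta(e^b)=e^bP-Qe^b$ and $\delta(t_{02})=[t_{02},Q]$. In particular,
$\delta\in\Der$ if $[t_{01},P]+[t_{02},Q]=0$.
\end{lemma}

\begin{proof}
The first identity follows from
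$\delta(e^b)e^{-b}=\frac{e^{\ad_b}-1}{\ad_b}\,\delta(b)$. In the Leibniz expansion
of $\delta(e^bt_{01}e^{-b})$ the terms in $P$ then cancel, leaving
$[e^bt_{01}e^{-b},Q]$. Finally, $[a,b]=-t_{01}-t_{02}$.
\end{proof}

\begin{prop}[Theorem~\ref{main} (i)]\label{closed}
For $h\in\mz$, the unique solution of \eqref{deftau} is
$\tau_h=\delta_{h_{01},h_{02}}$, and it lies in $\Der$. Moreover
\begin{equation}\label{rules}
\tau_h(e^b)=e^bh_{01}-h_{02}\,e^b\,,\qquad \tau_h(F_{0j})=(D_hF)_{0j}\,,\qquad
[\tau_g,\tau_h]=\tau_{\{g,h\}}\,.
\end{equation}
\end{prop}

\begin{proof}
By Theorem~\ref{grt} and Lemma~\ref{glue}, $\delta=\delta_{h_{01},h_{02}}$ lies in
$\Der$. Write $\delta(a)=p_aa+p_bb$ and $\delta(b)=\sum_ia^ib\,r_i$. In
$[\delta(a),b]+[a,\delta(b)]=0$, the words beginning with $b$ and ending in $a$
give $r_0=-p_a$. The derivation $\partial_a$ kills Lie series without linear
term, so $(i+1)r_{i+1}=-\partial_ar_i$. Thus $\delta(b)$ is the partner of
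$\delta(a)$.

Let $\delta'$ be the difference of two solutions of \eqref{deftau}. Taking
partners preserves degrees, so the lowest term of $-\delta'(a)$ would survive in
$\delta'(t_{01})=0$. Hence $\delta'=0$.

The first two rules in \eqref{rules} come from Lemma~\ref{glue}. The two sides of
the third then agree on $t_{01}$, and Lemma~\ref{rigid} applies.
\end{proof}

The same construction produces $N$.

\begin{lemma}\label{nu}
The derivation $\nu=\theta(N+\frac1{12}\ep_2)\in\fg$ equals $\delta_{t_{01},0}$.
Hence it annihilates $t_{01},t_{02},t_{12}$, and $\nu(e^b)=e^bt_{01}$.
\end{lemma}

\begin{proof}
Differentiating $s/(e^s-1)$ gives
$-s^2e^s/(e^s-1)^2=\sum_{k\ge0}(k-1){\rm B}_ks^k/k!$. Therefore
$\delta_{t_{01},0}(b)=\sum_k(k-1)\frac{{\rm B}_k}{k!}\ad_b^k(a)=\nu(b)$. Both
derivations lie in $\Der$ and have $a$-degree $1$, so both have degree zero part
$-\ep_0^\vee$. Now apply Lemma~\ref{rigid} to their difference.
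\end{proof}

\section{Properties of $\tau_w$ and $\sigma_w$}

\subsection{Proof of Theorem~\ref{main} (ii)--(iv) and (vii)}

Put $h=g_w$, and write $h=h^1+\cdots+h^{w-1}$, where $h^d$ has degree $d$ in $x$.
Since $w$ is odd, Theorem~\ref{grt} gives $h(x,y)=h(y,x)$. In particular
$h^1=\ad_y^{w-1}(x)$.

\begin{proof}[Proof of (ii)]
The three elements \eqref{ts} have $a$-degree $1$. So $\tau_w$ raises the
$a$-degree of the generators $t_{01}$ and $b$ by $w$. Hence $\tau_w$ has
$a$-degree $w$, and $\sigma_w$ has $b$-degree $w$.

The involution $\iota:(a,b)\mapsto(-a,-b)$ fixes $t_{12}$ and exchanges $t_{01}$
with $t_{02}$. Thus
$\iota\tau_w\iota(t_{01})=\iota[t_{02},h_{02}]=\tau_w(t_{01})$. By
Lemma~\ref{rigid} we get $\iota\tau_w\iota=\tau_w$, so the parts of odd degree
vanish.

The lowest-degree part $\delta$ of $\tau_w$ does not kill $a$, again by
Lemma~\ref{rigid}. So $-\delta(a)$ is the lowest term of $[t_{01},h_{01}]$, which
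is $-[a,h^1([a,b],a)]=-\ad_a^{w+1}(b)$. Hence $\delta=\ep_{w+1}$.
\end{proof}

\begin{proof}[Proof of (iii)]
The $b$-degree $d$ part of $\tau_w(t_{01})$ involves only the parts of $\tau_w$ of
degree $\le w+d$. By \eqref{deftau} it equals
\[
-[a,h^d([a,b],a)]+\big(\text{an expression in }h^1,\ldots,h^{d-1}\big)\,.
\]
The substitution $(x,y)\mapsto([a,b],a)$ is injective, because the
lexicographically leading words $ba$ and $a$ generate a free monoid. The map
$\ad_a$ is injective on Lie polynomials of degree $\ge2$. So the parts of
$\tau_w$ of degree $<2w$ yield $h^1,\ldots,h^{w-1}$ in turn.
Proposition~\ref{closed} then returns all of $\tau_w$. For $\sigma_w$, apply
$\theta$.
\end{proof}

\begin{rmk}
Since $h(x,y)=h(y,x)$, one can stop at $d=(w-1)/2$. The parts of degree at most
$(3w-1)/2$ therefore already suffice.
\end{rmk}

\begin{proof}[Proof of (iv)]
By (ii), the degree $n$ part $(\sigma_w)_n$ satisfies
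\begin{equation}\label{weight}
[H,(\sigma_w)_n]=(2w-n)\,(\sigma_w)_n\,,
\end{equation}
and so does its component in any $\slt$-summand. In a finite-dimensional
$\slt$-module, no highest-weight vector has a negative eigenvalue.
\end{proof}

\begin{proof}[Proof of (vii)]
For any $h\in\mz$, Lemma~\ref{nu} gives
$[\nu,\tau_h](t_{01})=\nu([t_{01},h_{01}])=0$. By Lemma~\ref{rigid},
\begin{equation}\label{comm}
[\nu,\tau_h]=0\,.
\end{equation}
Apply $\theta$ and recall that $\ep_2$ is central.
\end{proof}

\subsection{The zeta generators normalize $\fg$}

In this subsection we extend scalars to $\C$. We will exhibit two generators of
$\fg$, namely $\nu$ and a conjugate of $\nu$. We then follow them under a single
automorphism built from all the zeta generators at once.

\begin{lemma}\label{gen}
A closed Lie subalgebra $\fh\subset\fg$ that contains $\nu$ and maps onto
$\fg/\fu=\slt$ is equal to $\fg$.
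\end{lemma}

\begin{proof}
We may work modulo all degrees above a fixed bound. The image of $\fh\cap\fu$ in
$\fu/[\fu,\fu]$ is an $\slt$-submodule. If it is the whole module, then
$\fh\supset\fu$ by nilpotency and we are done.

Suppose it is not. The module $\fu/[\fu,\fu]$ is a direct sum of some of the
pairwise non-isomorphic $V_k$. So $\fh\cap\fu$ maps to zero in one of the
quotients $V_k\rtimes\slt$ of $\fg$. The image of $\fh$ there is the graph of a
cocycle $\slt\to V_k$, which has the form $X\mapsto[X,v]$ by Whitehead's lemma.
But $\nu$ maps to $-\ep_0^\vee+(k-1)\frac{{\rm B}_k}{k!}\theta(\ep_k)$, and
${\rm B}_k\ne0$. This puts the highest-weight vector $\theta(\ep_k)$ in
$[\ep_0^\vee,V_k]$, which is impossible.
\end{proof}

Since $\log A_\Phi=-2\pi ia+\cdots$ and $\log B_\Phi=b+\cdots$, there is a unique
continuous automorphism $S$ of $L$ with
\begin{equation}\label{defS}
S(A_\Phi)=B_\Phi^{-1}\,,\qquad S(B_\Phi)=B_\Phi A_\Phi B_\Phi^{-1}\,.
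\end{equation}

\begin{lemma}\label{Slemma}
The automorphism $S$ normalizes $\fg$, and $\fg$ is topologically generated by
$\nu$ and $S\nu S^{-1}$.
\end{lemma}

\begin{proof}
As $\nu$ raises the $a$-degree, $e^{-2\pi i\tau\nu}$ is polynomial in $\tau$ in
each degree. By Lemma~\ref{nu} and Theorem~\ref{kzb} (b), the series
$e^{-2\pi i\tau\nu}A(\tau)$ and $e^{-2\pi i\tau\nu}B(\tau)$ tend to $A_\Phi$ and
$B_\Phi$ as $\tau\to i\infty$. The operator in Theorem~\ref{kzb} (a) is
$2\pi i\nu$ plus an exponentially small element of $\fu$. So both series solve an
equation $\partial_\tau X=\Omega(\tau)X$, where $\Omega(\tau)\in\fu$ decays
exponentially in each degree. Integrating from $i\infty$ to $i$ gives
\[
A(i)=U(A_\Phi)\,,\qquad B(i)=U(B_\Phi)\,,\qquad U\in e^{-2\pi\nu}\exp(\fu)\,.
\]
By Theorem~\ref{kzb} (c) we have $S=U^{-1}M^{-1}U$. Here $U$ normalizes $\fg$, and
so does $M$ because $\ad_{t_{12}}=-\ep_2$.

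The linear part of $S$ exchanges the lines $\C a$ and $\C b$. So the degree zero
parts of $\nu$ and $S\nu S^{-1}$ are non-zero multiples of $\ep_0^\vee$ and
$\ep_0$, and Lemma~\ref{gen} applies.
\end{proof}

\begin{prop}\label{norm}
For all $h\in\mz$ we have $[\tau_h,\fg]\subset\fu$.
\end{prop}

\begin{proof}
{\em Step 1: a generating series $\omega$.} The series $\Phi$ and
$\Psi=\Phi(-x,-y)$ are real characters of $\MZ$ that agree on $\zm_2$. By
Theorem~\ref{brown}, a character consists of its value on $\zm_2$ and a point of
the pro-unipotent group of $\mz$, and $\diamond$ integrates to translation on this
group. Hence
\[
\Psi=\exp(\omega\,\diamond)\,\Phi\qquad\text{for some }
\omega=\sum_{n\ge3}\omega_n\,,\quad\omega_n\in\mz_n\otimes\R\,.
\]
Modulo words with at least two letters $y$, this reads $\Psi\equiv\Phi+\omega$.
So for odd $w$ the coefficient of $x^{w-1}y$ in $\omega_w$ is $-2\zeta_w\ne0$.
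Brackets $\{g,h\}$ contain no such word. Therefore the $\omega_w$ with $w$ odd
generate $\mz\otimes\R$.

{\em Step 2: the automorphism $E=\exp(\tau_\omega)$ maps $(A_\Phi,B_\Phi)$ to
$(A_\Psi,B_\Psi)$.} Put $F=\exp(s\,\omega\,\diamond)\,\Phi$. By \eqref{diamond}
and \eqref{rules}, the derivation $\partial_s-\tau_\omega$ acts by
\[
F_{0j}\mapsto\omega_{0j}F_{0j}\,,\qquad
e^b\mapsto\omega_{02}\,e^b-e^b\omega_{01}\,,\qquad
t_{01}\mapsto[\omega_{01},t_{01}]\,,\qquad t_{12}\mapsto0\,.
\]
It therefore annihilates both products in \eqref{AB}. Integrate from $s=0$ to
$s=1$.

{\em Step 3: complex conjugation does the same.} Let $c$ be the antilinear
automorphism with $c(a)=-a$ and $c(b)=b$. It normalizes $\fg$, which is bigraded
and defined over $\Q$. It negates each $t_{jk}$ and fixes each $i\,t_{jk}$. As
$\Phi$ is real, $c$ also maps $(A_\Phi,B_\Phi)$ to $(A_\Psi,B_\Psi)$. By
\eqref{defS}, the $\C$-linear automorphisms $ESE^{-1}$ and $cSc^{-1}$ agree on the
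generators $A_\Psi,B_\Psi$. Hence they are equal, and $S'=ESE^{-1}$ normalizes
$\fg$.

{\em Step 4: conclusion.} By \eqref{comm}, conjugation by $E$ fixes $\nu$ and
sends $S\nu S^{-1}$ to $S'\nu S'^{-1}\in\fg$. Lemma~\ref{Slemma} gives
$E\fg E^{-1}\subset\fg$. Taking the logarithm of this pro-unipotent operator, we
get $[\tau_\omega,\fg]\subset\fg$. As in the proof of (ii), $\tau_{\omega_n}$ has
$a$-degree $n$. Since $\fg$ is bigraded, each $\tau_{\omega_n}$ normalizes $\fg$
separately. By Step 1 and \eqref{rules}, so does every $\tau_h$. The brackets in
$[\tau_h,\fg]$ have no part of degree zero, so they lie in $\fu$. This inclusion
descends from $\C$ to $\Q$.
\end{proof}

\subsection{The zeta generators are not geometric}

Write $|p|$ for the class of $p\in\A$ modulo the closed span of commutators. The
augmentation ideal of $\A$ is a free left $\A$-module with basis
$(e_1,e_2)=(a,b)$. For a derivation $\delta$ of $L$, write
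$\delta(e_i)=\sum_jJ_{ij}e_j$ and set $\dv\delta=|J_{11}+J_{22}|$. The matrix of
$[\delta,\delta']$ is $\delta(J')-\delta'(J)+[J',J]$, so
\begin{equation}\label{cocycle}
\dv[\delta,\delta']=\delta(\dv\delta')-\delta'(\dv\delta)\,.
\end{equation}

\begin{prop}\label{nongeo}
The divergence vanishes on $\fg$, but $\dv\tau_w\ne0$. Hence $\tau_w\notin\fu$.
\end{prop}

\begin{proof}
Clearly $\dv\ep_0=\dv\ep_0^\vee=0$. For $k\ge2$, the bidegree of $\ep_k$ forces
$\dv\ep_k=\lambda|a^{k-1}b|$ for a scalar $\lambda$. Applying \eqref{cocycle} to
$[\ep_0^\vee,\ep_k]=0$ gives $\lambda|a^k|=0$, so $\lambda=0$. By
\eqref{cocycle}, $\dv$ vanishes on $\fg$.

Put $u=t_{01}$, $v=t_{02}$ and $\beta=e^b-1$. The matrix $G$ expressing
$(u,\beta)$ in the basis $(a,b)$ is triangular, with diagonal entries $-\mu^{-1}$
and $\mu=(e^b-1)/b$. This change of basis replaces $J$ by
$GJG^{-1}+\delta(G)G^{-1}$. The trace of the last term is the commutator
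$[\delta(\mu),\mu^{-1}]$. So we may compute $\dv$ in the basis $(u,\beta)$.

Regard $P=g_w(-u-v,-u)$ and $Q=g_w(-u-v,-v)$ as Lie polynomials in two letters
$u,v$, and write $P=P_uu+P_vv$ and $Q=Q_uu+Q_vv$. In $\A$ we have
\[
\tau_w(u)=uP-Pu\,,\qquad\tau_w(\beta)=e^bP-Q-Q\beta\,,\qquad v=-e^bu-v\beta\,.
\]
Using $|P|=|Q|=0$ and $e^bu+ve^b=0$, we obtain
\[
\dv\tau_w=\big|\,u(P_u-P_ve^b)-P-e^bP_vv+Q_vv-Q\,\big|=|T(u,v)|\,,\qquad
T=P_uu+Q_vv\,.
\]
Every word of $T$ contains both letters. By Theorem~\ref{grt} we have
$[u,P]+[v,Q]=0$, so the part of $P$ linear in $v$ commutes with $u$ and vanishes.
The word $u^{w-1}v$ has coefficient $(-1)^w$ in $Q$. Hence $T$ remains non-zero
when its arguments commute, and we can choose $p,q\in\C$ with $T(p,q)\ne0$.

Suppose that $\dv\tau_w=0$. Then each homogeneous part of the series
$T(u,-e^bue^{-b})$ in $\A=\Q\langle\langle u,b\rangle\rangle$ is a sum of
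commutators. This series converges on all complex matrices $u,b$, so its trace
vanishes on them. Take $u={\rm diag}(p,-q,0)$, and choose $b$ such that $e^b$ is a
permutation matrix with $-e^bue^{-b}={\rm diag}(q,0,-p)$. The trace is
\[
T(p,q)+T(-q,0)+T(0,-p)=T(p,q)\ne0\,,
\]
a contradiction.
\end{proof}

\noindent{\bf Example.} For $g_3=[x-y,[x,y]]$ one finds $P=[v,[u,v]]$,
$Q=-[u,[u,v]]$ and $T=-v^2u-u^2v$.

\subsection{Proof of Theorem~\ref{main} (v) and (vi)}

Apply $\theta$ to Propositions~\ref{norm} and~\ref{nongeo}. They show that the
class of $\sigma_w$ in $\Der/\fu$ is $\slt$-invariant and non-zero. By
\eqref{weight} this class is concentrated in degree $2w$. This proves (v) for
$\sigma_w$, and for $\tau_w$ by the switch.

The projection $\Der\to\Der/\fu$ respects $\slt$-isotypic components, so the
class of $\sigma_w$ is the class of $z_w$. Thus $\sigma_w-z_w\in\fu$ and
$z_w\notin\fu$. Finally,
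$[z_w,\ep_k]=[\sigma_w,\ep_k]-[\sigma_w-z_w,\ep_k]$ lies in $\fu$ by
Proposition~\ref{norm}. This proves (vi) and completes the proof of
Theorem~\ref{main}.\qed

\end{document}
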